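\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\Lie}{\mathsf{A}}
\newcommand{\oplie}{\mathfrak{A}}
\newcommand{\rr}{\rightrightarrows}
\newcommand{\br}[2]{\llbracket #1,#2\rrbracket}

\begin{document}

\title{Integrating Glanon Lie algebroids by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jotz, Sti\'enon and Xu that
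multiplicative generalized complex structures on a source-connected and
source-simply connected Lie groupoid correspond bijectively to Glanon
structures on its Lie algebroid. Both statements needed about the
Nijenhuis tensor, that it is multiplicative and that it commutes with
the Lie functor, come from one first-order Taylor expansion. The same
proof covers structures twisted by a multiplicative closed three-form.
\end{abstract}

\section{Introduction}

Many geometric structures on a Lie groupoid can be reconstructed from
its Lie algebroid. Mackenzie and Xu showed this for symplectic and
Poisson groupoids \cite{MaXu00}, and Laurent-Gengoux, Sti\'enon and Xu
for holomorphic groupoids \cite{LaStXu09}. Symplectic and complex
structures are both examples of Hitchin's generalized complex structures
\cite{Hitchin03,Gualtieri11}. This led Jotz, Sti\'enon and Xu
\cite{JSX} to study Lie groupoids and Lie algebroids with a compatible
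generalized complex structure, which they named \emph{Glanon groupoids}
and \emph{Glanon Lie algebroids}. Their main theorem, from which they
deduce the integration of holomorphic Lie bialgebroids, is the
following.

\medskip
\noindent{\bf Theorem A.} {\it The Lie algebroid $A$ of a Glanon
groupoid $\Gamma$ is a Glanon Lie algebroid. For an $\s$-connected and
$\s$-simply connected Lie groupoid $\Gamma$, differentiation is a
bijection from the Glanon structures on $\Gamma$ to those on $A$.}
\medskip

The difficulty is to compare the integrability conditions on $\Gamma$
and on $A$. The proof in \cite{JSX} does this by way of $T\Gamma$. It
computes the Courant brackets of tangent lifts, identifies the Nijenhuis
tensor of the tangent lift of the structure $\J$, and transfers the
result to $A\subset T\Gamma$ by a calculus of related sections. A
separate argument shows that the Nijenhuis tensor is multiplicative.
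Ortiz \cite[Proposition 5.11]{Ortiz13} obtains Theorem A from his Lie
theory of multiplicative Dirac structures, which also uses tangent
lifts.

In this paper all of these steps are replaced by one observation
(Lemma \ref{lem:key}). Suppose that $\J$ preserves $TS\oplus TS^\circ$
for some submanifold $S$. Dilate the directions normal to $S$ by $t$ and
multiply all covectors by $t$. This is a symmetry of the Courant
bracket, and the conjugates of $\J$ by it converge as $t\to0$. Hence the
conjugates of the Nijenhuis tensor converge too. When $S$ is the graph
of the multiplication, the \emph{existence} of the limit says that the
Nijenhuis tensor is multiplicative. When $S$ is the manifold of units,
the \emph{value} of the limit says that it commutes with the Lie
functor. No section has to be lifted or extended.

From Lie theory we use Lie's second theorem and the Mackenzie--Xu
description of the Lie algebroids of $T\Gamma$ and $T^*\Gamma$, which is
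needed even to define the correspondence. Neither involves the Courant
bracket, and both are also used in \cite{JSX}.

Several ideas are borrowed. The plan of integrating $\J$ as a groupoid
morphism and then testing its Nijenhuis tensor is that of \cite{JSX}, as
is the use of $\J\times\J\times\bar\J$ along the graph of the
multiplication. Bursztyn and Drummond \cite{BuDr19} systematically treat
tensors as morphisms on Whitney sums. Limits of generalized complex
structures under dilations, and the rescaling of covectors, appear in
the normal form theory of Bailey \cite[\S4.3]{Bailey12},
\cite{Bailey17}; see also \cite[Lemma 7.17]{BaCaLe19}. For linear
approximation along submanifolds in general, and for the Lie algebroid
as a normal bundle, see \cite{BBLM,Meinrenken20}. Our contribution is to
use the limit to prove Theorem A. In Section \ref{sec:app} we apply the
same argument to the twisted case, which \cite{JSX} leaves aside.

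\subsection{Notation}
For a manifold $X$ we put $\PP_X=TX\oplus T^*X$, with projection
$\pr\colon\PP_X\to X$, and we write $\PP_X^k$ for the Whitney sum of $k$
copies. A smooth map $\PP_X^k\to\PP_X$ is \emph{fibered} if it covers
the identity of $X$. For an embedded submanifold $S\subset X$ we put
\[
\tau_S=TS\oplus TS^\circ\subset\PP_X|_S ,
\]
and we say that a fibered map \emph{preserves} $\tau_S$ if it sends
$\tau_S^k$ into $\tau_S$.

The Lie functor is denoted by $\Lie$. Throughout, $\Gamma\rr M$ is a Lie
groupoid with source map $\s$ and Lie algebroid $A=\ker T\s|_M$, and
$\Lambda=\{(g,h,gh)\}\subset\Gamma^3$ is the graph of its
multiplication. As usual, the manifold of arrows need not be Hausdorff.

\section{Preliminaries}

\subsection{Generalized complex structures}\label{sec:gcs}
The bundle $\PP_X$ carries the pairing and the Courant--Dorfman bracket
\[
\langle U+\alpha,V+\beta\rangle=\alpha(V)+\beta(U),\qquad
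\br{U+\alpha}{V+\beta}=[U,V]+L_U\beta-i_Vd\alpha .
\]
A \emph{generalized almost complex structure} is an orthogonal vector
bundle endomorphism $\J$ of $\PP_X$ with $\J^2=-\Id$. Its Nijenhuis
tensor
\[
\N_\J(e,f)=\br{\J e}{\J f}-\br{e}{f}-\J\br{\J e}{f}-\J\br{e}{\J f}
\]
is $C^\infty(X)$-bilinear, so it is a fibered map $\PP_X^2\to\PP_X$. One
calls $\J$ a \emph{generalized complex structure} if $\N_\J=0$. Three
properties can be read off from these formulas.

\begin{enumerate}
\item[(N1)] In a chart, the coefficients of $\N_\J$ are universal
polynomials in the coefficients of $\J$ and their first derivatives.

\item[(N2)] For $\lambda\ne0$ let $c_\lambda(U+\alpha)=U+\lambda\alpha$,
and for a diffeomorphism $\phi$ of $X$ let $\phi_*$ be the induced
automorphism of $\PP_X$. Then $\kappa=c_\lambda\circ\phi_*$ preserves
the bracket and multiplies the pairing by $\lambda$. Hence
$\kappa^{-1}\J\kappa$ is a generalized almost complex structure, and
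\[
\N_{\kappa^{-1}\J\kappa}=\kappa^{-1}\circ\N_\J\circ(\kappa,\kappa).
\]

\item[(N3)] On a product of manifolds,
$\N_{\J_1\times\J_2}=\N_{\J_1}\times\N_{\J_2}$. Indeed, it suffices to
evaluate this tensor on sections $(x_1,x_2)\mapsto(e_1(x_1),e_2(x_2))$,
and these are bracketed factor by factor.
\end{enumerate}
We abbreviate $\I=c_{-1}$.

\subsection{Linear parts}\label{sec:linear}
A chart $(x,y)\colon W\to\R^m\times\R^r$ of $X$ is \emph{adapted} to $S$
if it is onto and $S\cap W=\{y=0\}$. Every point of $S$ lies in such a
chart. Write the elements of $\PP_W$ over the point $(x,y)$ as
$u\,\partial_x+v\,\partial_y+p\,dx+q\,dy$, and sort the coordinates into
two groups:
\[
z=(x,u,q),\qquad w=(y,v,p).
\]
On $\PP_W^k$ use likewise $z=(x,u_1,q_1,\dots,u_k,q_k)$ and
$w=(y,v_1,p_1,\dots,v_k,p_k)$. Then $\tau_S^k=\{w=0\}$.

Let $F\colon\PP_W^k\to\PP_W$ be fibered, with $z$-component $F'$ and
$w$-component $F''$. It preserves $\tau_S$ exactly when $F''(z,0)=0$ for
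all $z$. In that case its \emph{linear part} is the fibered map
\[
F_0(z,w)=\bigl(F'(z,0),\ \partial_wF''(z,0)\,w\bigr).
\]

\subsection{The Pontryagin groupoid and its Lie algebroid}
We use the following standard results.

\begin{enumerate}
\item[(L1)] (\cite{CoDaWe87,Mackenzie05,Mehta09}.) The tangent and
cotangent groupoids make $\PP_\Gamma$ a Lie groupoid whose manifold of
units is $\tau_M=TM\oplus A^*$. Its multiplication is characterized by
\begin{equation}\label{eq:graph}
e_3=e_1e_2\quad\Longleftrightarrow\quad(e_1,e_2,\I e_3)\in\tau_\Lambda .
\end{equation}
Each $\PP_\Gamma^k$ is a Lie groupoid under componentwise
multiplication. The projection $\PP_\Gamma\to\Gamma$, the linear
combinations $(e,f)\mapsto\lambda e+\mu f$ with $\lambda,\mu\in\R$, and
the pairing $\PP_\Gamma^2\to(\R,+)$ are groupoid morphisms. The source
map of $\PP_\Gamma^k$ is fiberwise linear and surjective, so its fibers
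are affine bundles over the $\s$-fibers of $\Gamma$. They are therefore
connected and simply connected when those of $\Gamma$ are.

\item[(L2)] (\cite[\S7]{MaXu94}; see also \cite[\S2.2]{Ortiz13}.) The
tangent and cotangent Lie algebroids make $\PP_A$ a Lie algebroid over
$TM\oplus A^*$, and there is a Lie algebroid isomorphism
$\Sigma=(\sigma,\varsigma)\colon\Lie(\PP_\Gamma)\to\PP_A$. The map
$\sigma\colon\Lie(T\Gamma)\to TA$ is the restriction of the canonical
involution of $TT\Gamma$. The map $\varsigma\colon\Lie(T^*\Gamma)\to
T^*A$ is defined as follows: for $\xi\in\Lie(T\Gamma)$ and
$\chi\in\Lie(T^*\Gamma)$ over the same point of $A$, the number
$\varsigma(\chi)(\sigma(\xi))$ is the derivative along $(\xi,\chi)$ of
the duality pairing $T\Gamma\oplus T^*\Gamma\to\R$.

\item[(L3)] (Lie's second theorem \cite[Appendix]{MaXu00},
\cite{MoMr02}.) Let $G$ and $G'$ be Lie groupoids, with $G$
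source-connected and source-simply connected. Every Lie algebroid
morphism $\Lie(G)\to\Lie(G')$ is the derivative of exactly one Lie
groupoid morphism $G\to G'$.
\end{enumerate}

We identify $\Lie(\PP_\Gamma^k)$ with $\PP_A^k$ by applying $\Sigma$ to
each component. For a morphism $F$ between any two of the groupoids
$\PP_\Gamma^k$, $\Gamma$, $\R$, we write $\oplie(F)$ for $\Lie(F)$ read
through this identification.

Since $\s$ is a submersion with section $M$, every unit lies in a chart
$W$ adapted to $M$ in which $\s(x,y)=(x,0)$. Call this a \emph{source
chart}. It identifies $A|_{M\cap W}$ with $W$, the vector
$y\,\partial_y$ at $(x,0)$ corresponding to the point $(x,y)$. Thus
$\PP_A$, restricted to $A|_{M\cap W}$, is identified with $\PP_W$.

\begin{lem}\label{lem:lie}
\leavevmode
\begin{enumerate}
\item[(a)] A fibered groupoid morphism $F\colon\PP_\Gamma^k\to\PP_\Gamma$
preserves $\tau_M$, and $\oplie(F)=F_0$ in every source chart.
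\item[(b)] $\oplie$ takes the projection, the linear combinations and
the pairing of $\PP_\Gamma$ to those of $\PP_A$.
\end{enumerate}
\end{lem}

\begin{proof}
An element of $\Lie(\PP_\Gamma^k)$ is a tangent vector $(\dot z,\dot w)$
at a unit $(z,0)$. We claim that it is identified with the point
\begin{equation}\label{eq:sigma}
(z,\dot w)\in\PP_A^k .
\end{equation}
It suffices to treat $k=1$. The source map of $T\Gamma$ is
$(x,y,u,v)\mapsto(x,0,u,0)$, so an element of $\Lie(T\Gamma)$ has the
form $\xi=(x,0,u,0;\,0,\dot y,0,\dot v)$. The canonical involution sends
it to $(x,0,0,\dot y;\,u,0,0,\dot v)$, which is the vector
$u\,\partial_x+\dot v\,\partial_y$ at the point $(x,\dot y)$ of $A$.
Since $p=0$ and $v=0$ at units, the derivative of $p\cdot u+q\cdot v$
along $(\xi,\chi)$ is $\dot p\cdot u+q\cdot\dot v$. So
$\varsigma(\chi)=\dot p\,dx+q\,dy$, which proves \eqref{eq:sigma}.

A morphism sends units to units, so $F''(z,0)=0$. Its tangent map
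therefore sends $(\dot z,\dot w)$ at $(z,0)$ to a vector at
$(F'(z,0),0)$ with $w$-component $\partial_wF''(z,0)\,\dot w$. This
gives (a).

For (b), the projection sends our vector to the point $(x,\dot y)$ of
$A$, which is the base point of \eqref{eq:sigma}. A linear combination
is its own linear part. The pairing
$p_1\cdot u_2+q_1\cdot v_2+p_2\cdot u_1+q_2\cdot v_1$ is linear in $w$,
so its derivative along $(\dot z,\dot w)$ at $(z,0)$ is its value at
$(z,\dot w)$.
\end{proof}

\section{Multiplicative generalized complex geometry}

\subsection{Integration theorem}

\begin{defn}[\cite{JSX}]
A \emph{Glanon structure} on $\Gamma$ is a generalized complex structure
$\PP_\Gamma\to\PP_\Gamma$ that is a Lie groupoid morphism. A
\emph{Glanon structure} on $A$ is a generalized complex structure
$\PP_A\to\PP_A$ that is a morphism of the Lie algebroid
$\PP_A\to TM\oplus A^*$.
\end{defn}

The precise form of Theorem A is as follows.

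\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] If $\J$ is a Glanon structure on $\Gamma$, then $\oplie(\J)$
is a Glanon structure on $A$.
\item[(b)] If $\Gamma$ is $\s$-connected and $\s$-simply connected, then
every Glanon structure on $A$ equals $\oplie(\J)$ for exactly one Glanon
structure $\J$ on $\Gamma$.
\end{enumerate}
\end{thm}

\subsection{Rescaling the Nijenhuis tensor}

\begin{lem}\label{lem:key}
Let $\J$ be a generalized almost complex structure on $X$ that preserves
$\tau_S$. Then $\N_\J$ preserves $\tau_S$. Moreover, in every adapted
chart, $\J_0$ is a generalized almost complex structure and
\[
(\N_\J)_0=\N_{\J_0}.
\]
\end{lem}

\begin{proof}
Work in an adapted chart $W$. For $t\neq0$ put $\delta_t(x,y)=(x,ty)$
and $\kappa_t=c_t\circ(\delta_t)_*$. The map $(\delta_t)_*$ multiplies
$y$ and $v$ by $t$ and divides $q$ by $t$, while $c_t$ multiplies $p$
and $q$ by $t$. Hence
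\[
\kappa_t(z,w)=(z,tw).
\]
For a fibered map $F$ put
$F_t=\kappa_t^{-1}\circ F\circ(\kappa_t,\dots,\kappa_t)$, so that
\[
F_t(z,w)=\bigl(F'(z,tw),\ t^{-1}F''(z,tw)\bigr).
\]
If $F_t$ converges pointwise as $t\to0$, then $F''(z,0)=0$, that is, $F$
preserves $\tau_S$. Conversely, if $F$ preserves $\tau_S$, then
$t^{-1}F''(z,tw)=\int_0^1\partial_wF''(z,\theta tw)\,w\,d\theta$. So
$F_t(z,w)$ extends smoothly in $(t,z,w)$ across $t=0$, where it equals
the linear part $F_0(z,w)$.

In particular $(\J_t)_{t\in\R}$ is a smooth family. Its members are
generalized almost complex structures, by (N2) for $t\ne0$ and by
continuity for $t=0$. By (N2) and (N1),
\[
(\N_\J)_t=\N_{\J_t}\longrightarrow\N_{\J_0}\qquad\text{as }t\to0 .
\]
Thus $(\N_\J)_t$ converges. By the previous paragraph, $\N_\J$ preserves
$\tau_S$ and the limit is $(\N_\J)_0$.
\end{proof}

\subsection{Multiplicative Nijenhuis tensor}

\begin{prop}\label{prop:mult}
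Let $\J$ be a generalized almost complex structure on $\Gamma$ that is a
groupoid morphism. Then $\N_\J\colon\PP_\Gamma^2\to\PP_\Gamma$ is a
groupoid morphism, $\oplie(\J)$ is a generalized almost complex
structure on $A$, and
\begin{equation}\label{eq:commute}
\oplie(\N_\J)=\N_{\oplie(\J)} .
\end{equation}
\end{prop}

\begin{proof}
First take $S=\Lambda$. Put $\bar\J=\I\J\I$. By \eqref{eq:graph}, the
generalized almost complex structure $\K=\J\times\J\times\bar\J$ on
$\Gamma^3$ preserves $\tau_\Lambda$. By Lemma \ref{lem:key}, so does
$\N_\K$. By (N3) and (N2),
\[
\N_\K=\N_\J\times\N_\J\times\bigl(\I\circ\N_\J\circ(\I,\I)\bigr).
\]
Using \eqref{eq:graph} again, we conclude that for composable
$(e_1,f_1),(e_2,f_2)\in\PP_\Gamma^2$ the product
$\N_\J(e_1,f_1)\,\N_\J(e_2,f_2)$ is defined and equals
$\N_\J(e_1e_2,f_1f_2)$. So $\N_\J$ is a groupoid morphism.

Now take $S=M$. By Lemma \ref{lem:lie}(a), $\J$ preserves $\tau_M$, and
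in a source chart $\oplie(\J)=\J_0$ and $\oplie(\N_\J)=(\N_\J)_0$. The
two remaining assertions are then those of Lemma \ref{lem:key}.
\end{proof}

\subsection{Proof of the integration theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $O\colon\PP_\Gamma^2\to\PP_\Gamma$ be the zero map
$(e,f)\mapsto0e+0f$. It is a groupoid morphism, and $\oplie(O)$ is the
zero map of $\PP_A$ by Lemma \ref{lem:lie}(b).

(a) By (L2), $\oplie(\J)$ is a Lie algebroid morphism. By Proposition
\ref{prop:mult}, it is a generalized almost complex structure with
Nijenhuis tensor $\oplie(\N_\J)=\oplie(O)=0$.

(b) By (L1), Lie's second theorem applies to morphisms defined on
$\PP_\Gamma$ or on $\PP_\Gamma^2$. So, given a Glanon structure $\J_A$
on $A$, there is exactly one groupoid morphism
$\J\colon\PP_\Gamma\to\PP_\Gamma$ with $\oplie(\J)=\J_A$. We must show
that it is a generalized complex structure.

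The morphisms $\pr\circ\J$ and $\pr$ have the same derivative, by Lemma
\ref{lem:lie}(b). Hence they agree, and $\J$ is fibered. It follows that
$(\J,\J)$ is a morphism $\PP_\Gamma^2\to\PP_\Gamma^2$, with derivative
$(\J_A,\J_A)$. Now consider the identities
\[
\J(\lambda e+\mu f)=\lambda\J e+\mu\J f,\qquad
\J\J e=-e,\qquad
\langle\J e,\J f\rangle=\langle e,f\rangle .
\]
Each one equates two groupoid morphisms defined on $\PP_\Gamma$ or
$\PP_\Gamma^2$. By Lemma \ref{lem:lie}(b), its derivative is the same
identity for $\J_A$, which holds. By uniqueness in (L3), all three hold
for $\J$. Thus $\J$ is a generalized almost complex structure.

Finally, by Proposition \ref{prop:mult}, $\N_\J$ is a groupoid morphism
and $\oplie(\N_\J)=\N_{\J_A}=\oplie(O)$. By uniqueness in (L3),
$\N_\J=O$.
\end{proof}

\section{Application}\label{sec:app}

For a closed three-form $H$, let $\N_\J^H$ be the Nijenhuis tensor of
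the bracket $\br{U+\alpha}{V+\beta}+i_Vi_UH$. We define
\emph{$H$-twisted} Glanon structures by requiring $\N^H_\J=0$ in place
of $\N_\J=0$.

Let $H$ be a closed three-form on $\Gamma$ that is
\emph{multiplicative}, meaning that $H\oplus H\oplus(-H)$ pulls back to
zero on $\Lambda$. Restricting to the triples $(m,m,m)$ with $m\in M$
shows that $H$ pulls back to zero on $M$. Let $H_A$ be the closed
three-form on $A$ given in source charts by
$\frac{d}{dt}\big|_{t=0}\delta_t^*H$. It does not depend on the chart,
being the pullback to $A\subset T\Gamma$ of the complete lift of $H$.

\begin{thm}
Theorem \ref{thm:main} holds for $H$-twisted Glanon structures on
$\Gamma$ and $H_A$-twisted Glanon structures on $A$.
\end{thm}

\begin{proof}
Property (N1) holds with the coefficients of the three-form as further
variables, (N3) holds for the sum of the two three-forms, and (N2)
becomes
\[
\N^{\lambda^{-1}\phi^*H}_{\kappa^{-1}\J\kappa}
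=\kappa^{-1}\circ\N^H_\J\circ(\kappa,\kappa).
\]
In the setting of Lemma \ref{lem:key}, let $\eta$ be a closed three-form
on $X$ that pulls back to zero on $S$. Then $\delta_0^*\eta=0$, so
$\eta_t=t^{-1}\delta_t^*\eta$ extends smoothly to $t=0$, with
$\eta_0=\frac{d}{dt}\big|_{t=0}\delta_t^*\eta$. Hence
$(\N^\eta_\J)_t=\N^{\eta_t}_{\J_t}\to\N^{\eta_0}_{\J_0}$. As before,
$\N_\J^\eta$ preserves $\tau_S$ and has linear part
$\N^{\eta_0}_{\J_0}$.

Apply this in the proof of Proposition \ref{prop:mult}, with
$\eta=H\oplus H\oplus(-H)$ for $S=\Lambda$ and with $\eta=H$ for $S=M$.
Since $\N^{-H}_{\bar\J}=\I\circ\N^H_\J\circ(\I,\I)$, we find that
$\N^H_\J$ is a groupoid morphism and that
$\oplie(\N^H_\J)=\N^{H_A}_{\oplie(\J)}$. The proof of Theorem
\ref{thm:main} now applies unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bailey12} M. Bailey, \emph{On the local and global
classification of generalized complex structures}, arXiv:1201.0791.

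\bibitem{Bailey17} M. Bailey, \emph{The local structure of generalized
complex branes}, arXiv:1711.05249.

\bibitem{BaCaLe19} M. Bailey, G. R. Cavalcanti and J. L. van der Leer
Dur\'an, \emph{A neighbourhood theorem for submanifolds in generalized
complex geometry}, arXiv:1906.12069.

\bibitem{BBLM} F. Bischoff, H. Bursztyn, H. Lima and E. Meinrenken,
\emph{Deformation spaces and normal forms around transversals},
arXiv:1807.11153.

\bibitem{BuDr19} H. Bursztyn and T. Drummond, \emph{Lie theory of
multiplicative tensors}, Math. Ann. \textbf{375} (2019);
arXiv:1705.08579.

\bibitem{CoDaWe87} A. Coste, P. Dazord and A. Weinstein,
\emph{Groupo\"{\i}des symplectiques}, Publ. D\'ep. Math. Univ. Claude
Bernard Lyon \textbf{2/A} (1987), 1--62.

\bibitem{Gualtieri11} M. Gualtieri, \emph{Generalized complex geometry},
Ann. of Math. \textbf{174} (2011), 75--123.

\bibitem{Hitchin03} N. Hitchin, \emph{Generalized Calabi--Yau
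manifolds}, Q. J. Math. \textbf{54} (2003), 281--308.

\bibitem{JSX} M. Jotz, M. Sti\'enon and P. Xu, \emph{Glanon groupoids},
Math. Ann. \textbf{364} (2016); arXiv:1109.5011.

\bibitem{LaStXu09} C. Laurent-Gengoux, M. Sti\'enon and P. Xu,
\emph{Integration of holomorphic Lie algebroids}, Math. Ann.
\textbf{345} (2009), 895--923.

\bibitem{Mackenzie05} K. C. H. Mackenzie, \emph{General theory of Lie
groupoids and Lie algebroids}, London Math. Soc. Lecture Note Series
213, Cambridge University Press, 2005.

\bibitem{MaXu94} K. C. H. Mackenzie and P. Xu, \emph{Lie bialgebroids
and Poisson groupoids}, Duke Math. J. \textbf{73} (1994), 415--452.

\bibitem{MaXu00} K. C. H. Mackenzie and P. Xu, \emph{Integration of Lie
bialgebroids}, Topology \textbf{39} (2000), 445--467.

\bibitem{Mehta09} R. A. Mehta, \emph{$Q$-groupoids and their
cohomology}, Pacific J. Math. \textbf{242} (2009), 311--332.

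\bibitem{Meinrenken20} E. Meinrenken, \emph{Euler-like vector fields,
normal forms, and isotropic embeddings}, arXiv:2001.10518.

\bibitem{MoMr02} I. Moerdijk and J. Mr\v{c}un, \emph{On integrability of
infinitesimal actions}, Amer. J. Math. \textbf{124} (2002), 567--593.

\bibitem{Ortiz13} C. Ortiz, \emph{Multiplicative Dirac structures},
Pacific J. Math. \textbf{266} (2013), 329--365; arXiv:1212.0176.

\end{thebibliography}

\end{document}
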